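\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}

\title{On the exponents of cyclic codes with highly divisible weights and three-valued cross correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\geq 2$ be any integer and $p$ be an odd prime. In this paper we determine all exponents $e$ for which the weights of the cyclic code $\C_{(1,e)}$ of length $p^m-1$ are divisible by $p^{\lfloor m/2\rfloor}$, provided that $\gcd(e-1,p-1)$ is large in terms of $m$. They all come from quadratic forms. In particular, if $e\equiv 1\pmod{p-1}$ and $p$ is large, then $e$ satisfies a congruence $(p^l+1)e\equiv p^\tau(p^k+1)\pmod{p^m-1}$. No assumption is made on the size of $e$ or on the factorization of $m$. As an application, for every odd $m$ and all sufficiently large $p$, each three-valued cross correlation of $p$-ary m-sequences of degree $m$ has a decimation of this form, and the weight distribution of the corresponding code is determined. This proves, for these fields, the conjecture that three-valued Weil sums are symmetric. The proof rests on the classification of the circulant matrices that satisfy an inequality for the sawtooth function.
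\end{abstract}

\section{Introduction}\label{Sec1}

Let $p$ be an odd prime, $m\geq2$, $q=p^m$ and $n=q-1$. Write $\Tr$ for the trace from $\F_q$ to $\F_p$, and let $\omega=\exp(2\pi i/p)$. A positive integer $e$ defines a cyclic code and a family of exponential sums,
$$
\C_{(1,e)}=\Big\{\big(\Tr(ax+bx^e)\big)_{x\in\F_q^*}: a,b\in\F_q\Big\},\qquad
T(a,b)=\sum_{x\in\F_q}\omega^{\Tr(ax+bx^e)}.
$$
When $\gcd(e,n)=1$, the numbers $T(a,1)-1$ with $a\neq0$ are the cross correlation values of an m-sequence and its decimation by $e$. There are at least three of them unless $e$ is a power of $p$ modulo $n$ \cite{Helleseth}. The exponent $e$ is called \emph{three-valued} if there are exactly three. Finding all such exponents is a central problem of the subject; see the survey \cite{KatzSurvey}.

For $p\geq5$, the known three-valued exponents are those equivalent to $(p^{2k}+1)/2$ or $p^{2k}-p^k+1$ with $m/\gcd(m,k)$ odd \cite{Trachtenberg,Helleseth}. Li, Li, Helleseth and Ding \cite{LLHD} unified many constructions of three-weight codes. They showed in particular that $\C_{(1,e)}$ has three weights when $m$ is odd, $\gcd(m,k)=1$ and $(p^k+1)e\equiv2p^\tau\pmod n$. In all these cases a substitution turns $\Tr(ax+bx^e)$ into a quadratic form, and the weights are therefore divisible by $p^{\lfloor m/2\rfloor}$. It is natural to ask whether anything else can cause such divisibility.

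Much less is known in this direction. Katz \cite{Katz12,Katz15} proved that a three-valued exponent satisfies $e\equiv1\pmod{p-1}$, and that its sums are integers divisible by $\sqrt q$, one of them being zero. He conjectured that the two nonzero values are always opposite \cite[Conjecture 10.5]{KatzSurvey}. General bounds on the divisibility of $T(a,b)$ are given in \cite{AKL,KLLS}. Katz and Tiep \cite{KatzTiep} classified the fixed exponents whose sums are divisible by the square root of the field size over all extension fields. Their theorem does not apply to an exponent that is only given modulo $p^m-1$.

In this paper we answer the question in every degree $m$, for large characteristic. Call $e_0$ an exponent of \emph{quadratic type} if there are integers $k,l,\tau\geq0$ such that, with $s=\gcd(m,k,l)$, the quotient $m/s$ is odd and
\begin{equation}\label{EqQuad}
(p^l+1)e_0\equiv p^\tau(p^k+1)\pmod{p^m-1},\qquad e_0\equiv p^\tau\pmod{p^s-1}.
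\end{equation}
Put $g=\gcd(e-1,p-1)$ and $h=(p-1)/g$. We will show that, once $g$ exceeds a bound depending only on $m$, the weights of $\C_{(1,e)}$ are divisible by $p^{\lfloor m/2\rfloor}$ if and only if $e$ is congruent modulo $n/h$ to an exponent of quadratic type. The exponents of \cite[Theorem 1(ii)]{LLHD} have $h=1$ or $h=2$, so this is a converse to the mechanism behind that theorem. Furthermore, for odd $m$ and large $p$, we will show that every three-valued exponent is of quadratic type and satisfies Katz's conjecture.

Several earlier ideas are used. The passage from divisibility to digit sums is classical \cite{McEliece,LangevinVeron}; see \cite{BeierleBeyne} for a recent use. Passing to a limiting closed subgroup of a torus is familiar from toric singularities \cite{Borisov}. Bounding the number of terms of a sawtooth sum by its mean square comes from the study of integral factorial ratios \cite{BellBober,Sound}. Our elimination of variables resembles the flags used for $A$-discriminants \cite{CurranCattani} and the ear decompositions of matching theory.

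The paper has the following structure. Section \ref{Sec2} collects preliminary facts. Section \ref{Sec3} classifies the circulant matrices that satisfy the sawtooth inequality, and Section \ref{Sec4} deduces the classification of exponents. Section \ref{Sec5} treats three-weight codes, and Section \ref{Sec6} concludes. The main technical proposition is proved in the Appendix.

\section{Preliminaries}\label{Sec2}

The codeword of $\C_{(1,e)}$ indexed by $(a,b)$ has Hamming weight
\begin{equation}\label{EqWt}
(p-1)p^{m-1}-\frac1p\Delta(a,b),\qquad \Delta(a,b)=\sum_{c\in\F_p^*}T(ca,cb).
\end{equation}
If $e\equiv1\pmod{p-1}$, then $\Delta(a,b)=(p-1)T(a,b)$.

Let $\{t\}$ be the fractional part of $t$ and let $B(t)=\{t\}-\frac12$. Vectors are indexed by $\Z_m$, and $\one$ is the all-one vector. Define
$$
f(x,y)=\sum_{i}B(y_i)-\sum_iB(x_i),\qquad \theta(j)=\big(p^ij/n\big)_{i\in\Z_m}\in(\R/\Z)^m .
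$$

\begin{lem}\label{LemDigit}
Suppose that all weights of $\C_{(1,e)}$ are divisible by $p^{\lfloor m/2\rfloor}$. If $h\mid j$ and $ej\not\equiv0\pmod n$, then $f(\theta(j),\theta(ej))\leq m-\lfloor m/2\rfloor-1$.
\end{lem}

\pf Let $\chi$ be the $j$-th power of the Teichm\"uller character. Both $\chi$ and $\chi^e$ are nontrivial, and $\chi^{e-1}$ is trivial on $\F_p^*$. In terms of Gauss sums,
$$
\sum_{a,b\in\F_q^*}\Delta(a,b)\chi^e(a)\chi^{-1}(b)=(p-1)(q-1)\,G(\chi^e)\,G(\chi^{-1}).
$$
By (\ref{EqWt}), the left side is divisible by $p^{\lfloor m/2\rfloor+1}$. By Stickelberger's theorem \cite{BEW}, the $p$-adic valuation of the right side is $\sum_i\{p^ij/n\}+\sum_i\{-p^iej/n\}=m-f(\theta(j),\theta(ej))$. \epf

Suppose that $m/s$ is odd, where $s=\gcd(m,k,l)$, and put $r=p^s$. Then $\gcd(p^l+1,n)=2$ and $n/(r-1)$ is odd. The first congruence in (\ref{EqQuad}) thus has two solutions, which differ by $n/2$, and the second congruence selects exactly one of them.

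\begin{lem}\label{LemQuad}
If $e$ is of quadratic type, then every nonzero $T(a,b)$ has the form $\pm r^t$ with $t$ an integer and $r^t\geq\sqrt{rq}$.
\end{lem}

\pf We may assume that $\tau=0$. Let $\lambda$ be a non-square of $\F_r$. It remains a non-square in $\F_q$, and $\lambda^e=\lambda$. The substitutions $x=t^{p^l+1}$ and $x=\lambda t^{p^l+1}$ show that $T(a,b)$ is the average of the character sums of $Q$ and $\lambda Q$, where $Q(t)=\Tr_{\F_q/\F_r}(at^{p^l+1}+bt^{p^k+1})$ is a quadratic form over $\F_r$. If its rank $\rho$ is odd, the average is $0$. Otherwise it is $\pm r^{m/s-\rho/2}$, and $\rho\leq m/s-1$. \epf

A point is \emph{generic} for a sum of sawtooth terms if no argument of $B$ is an integer there. Identities and inequalities between such sums are asserted at generic points, and suprema are taken over generic points. All linear forms will have rational coefficients, so all functions are periodic and have mean values. Note that $B$ is odd, has mean zero, and satisfies $B(t)\equiv t+\frac12\pmod1$.

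\begin{lem}\label{LemSaw}
\begin{enumerate}
\item[(i)] One has $B(t+\frac12)=B(2t)-B(t)$. The functions $B(\gamma t)$ with $\gamma>0$ are linearly independent.
\item[(ii)] Let $G(t)=\sum_{i=1}^NB(\gamma_it+c_i)$ with all $\gamma_i\neq0$. If $\sum\gamma_i\neq0$, then $\sup G\geq\frac12$. If $\sum\gamma_i=0$, then $\sup G\geq\{\sum(c_i+\frac12)\}$.
\item[(iii)] If $G$ is periodic and $G(t)\equiv B(\gamma t+c)\pmod 1$ with $\gamma\neq0$, then the mean of $G^2$ is at least $\frac1{12}$, with equality only if $G(t)=B(\gamma t+c)$ almost everywhere.
\end{enumerate}
\end{lem}

\pf For the independence in (i), look at the first positive jump of a linear combination. In (ii) the mean of $G$ is $0$. If $\sum\gamma_i\neq0$, take the mean of the inequality $\sup G-G\geq\{\sup G-G\}$, whose right side has mean $\frac12$. Otherwise $\sup G$ is nonnegative and congruent to $\sum(c_i+\frac12)$ modulo $1$. Part (iii) follows from $|G(t)|\geq|B(\gamma t+c)|$. \epf

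We will also use the following observation. If no coordinate of $y$ is an integer and $\epsilon>0$ is small, then $f(\epsilon\one,\epsilon\one\pm y)=\frac m2\pm\sum B(y_i)$. Hence
\begin{equation}\label{EqObs}
\max_{\pm}f(\epsilon\one,\epsilon\one\pm y)\geq m/2 .
\end{equation}

\section{Circulant matrices satisfying the sawtooth inequality}\label{Sec3}

Let $Z$ be the shift on $\R^m$, so that $(Zx)_i=x_{i+1}$. A circulant matrix $M=\sum\mu_iZ^i$ has \emph{support} $\{i:\mu_i\neq0\}$. It is \emph{connected} if its support lies in no coset of a proper subgroup of $\Z_m$. We call a rational circulant $M$ \emph{admissible} if it is invertible, $M\one=\one$, and
$$
f(x,Mx)<m/2\quad\text{for all generic }x\in\R^m .
$$
Here $f(x,Mx)$ is an integer. Since $f(y,x)=f(-x,-y)$, the inverse of an admissible matrix is admissible. Let $\mathcal B$ be the set consisting of $1$ and the matrices $1+Z^l$ and $2+Z^l$ with $l\not\equiv0\pmod m$.

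\begin{prop}\label{PropRel}
Let $M$ be admissible and connected, of order $m>1$. Then $m$ is odd, and $QM$ has nonnegative entries for some $Q\in\mathcal B$. If $m=3$, then $M$ or $M^{-1}$ has the form $Z^\tau(1+Z)/2$.
\end{prop}

\pf The proof is given in the Appendix.

\begin{thm}\label{ThmMatrix}
Every admissible matrix has the form $M=Z^\tau(1+Z^k)(1+Z^l)^{-1}$ with $m/\gcd(m,k,l)$ odd.
\end{thm}

\pf After a shift, the support of $M$ contains $0$. Let $H$ be the subgroup that it generates. Then $f(x,Mx)$ is a sum of $m/|H|$ copies of one function, in disjoint sets of variables. So the restriction of $M$ to $H$ is admissible and connected. If $|H|=1$, then $M=1$. By Proposition \ref{PropRel}, it remains to treat a connected $M$ of odd order $m\geq5$.

\emph{Step 1: $M$ is a scalar multiple of $Z^\tau P'Q^{-1}$ for some $P',Q\in\mathcal B$.} Proposition \ref{PropRel}, applied to $M$ and to $M^{-1}$, gives $Q,P'\in\mathcal B$ such that $P=QM$ and $Q'=P'M^{-1}$ are nonnegative. Thus $PQ'=P'Q$. Let $A$ and $A'$ be the supports of $P$ and $Q'$. Then $D=A+A'$ is the support of $P'Q$, so $|D|\leq4$. If $A$ or $A'$ is a single point, the claim is clear. Assume that both have at least two points.

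The set $D$ is not a coset of a subgroup of order $3$, for otherwise the supports of $P$, $Q$ and $M$ would lie in such cosets. As $m$ is odd, $D$ is therefore aperiodic, and Kneser's theorem gives $|A|+|A'|\leq5$. Interchanging $M$ and $M^{-1}$ if necessary, we may assume that $A'$ consists of two points, with difference $v$. Since $|D|\geq3$, both $P'$ and $Q$ are binomials, and $D=\{0,k,l,k+l\}$. Aperiodicity shows that $i\mapsto k+l-i$ is the only reflection preserving $D$.

Now $D$ is a union of maximal progressions with difference $v$, each of length at least $2$. If there are two of them, then $v\in\{\pm k,\pm l\}$. Comparing the two coefficients of $PQ'=P'Q$ on one progression shows that $Q'$ is proportional to a shift of $P'$ or of $Q$. If there is only one, then $\{\pm k,\pm l\}$ equals $\{\pm v\}$ or $\{\pm v,\pm2v\}$. Up to shifts, $PQ'=P'Q$ is then an identity between real polynomials in $Z^v$. Since $c+c't^2$ has no real root for $c,c'>0$, the same conclusion holds. As $M=P'Q'^{-1}$ is not a shift, $Q'$ is proportional to a shift of $Q$. This proves the claim.

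\emph{Step 2: neither $Q$ nor $P'$ has the form $2+Z^l$.} By symmetry, suppose that $Q=2+Z^l$. Then $2QM=Z^\tau P''$, where $P''$ is $6$, $3(1+Z^k)$ or $2(2+Z^k)$. We will find $u\in\Z^m$ such that $y=2Mu$ has no integer coordinate. Taking $x=\epsilon\one\pm2u$ in the definition of admissibility then contradicts (\ref{EqObs}).

Let $H=\langle l\rangle$ and $N=2^{|H|}+1\geq9$. Since $Qy$ is an integer vector, on each coset of $H$ either all coordinates of $y$ are integers or none is. The first case occurs exactly when the restriction of $Z^\tau P''u$ to that coset vanishes in $\Z[H]/(Q)\cong\Z/N\Z$, where $Z^l$ maps to $-2$.

If $H=\Z_m$, take $u$ to be a unit vector and write $k=tl$ with $0\leq t<m$. The residue is a unit times $6$, $3(1+(-2)^t)$ or $2(2+(-2)^t)$. In the last case $t\neq1$, because $M$ is not a shift. The first and the last numbers are clearly nonzero modulo $2^m+1$. The middle one is nonzero and has absolute value less than $2(2^m+1)$. It could thus vanish only if $3\cdot2^t+2=2^m$ with $t$ even, or $3\cdot2^t=2^m+4$ with $t$ odd. Neither is possible for $m\geq5$.

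If $H\neq\Z_m$, then $k\notin H$ by connectedness. Each condition involves the residues of $u$ on two different cosets, with coefficients that are units or three times units. Each residue occurs in two conditions. Choose the residues one at a time. At most $6$ of the $N$ values are forbidden at each step, so $u$ exists.

Thus $P'$ and $Q$ are proportional to $1+Z^k$ and $1+Z^l$, where $k$ or $l$ may be $0$. The condition $M\one=\one$ fixes the scalar. \epf

\section{Cyclic codes with highly divisible weights}\label{Sec4}

Recall that $g=\gcd(e-1,p-1)$ and $h=(p-1)/g$.

\begin{thm}\label{ThmMain}
For every $m\geq2$ there is a constant $g_0(m)$ with the following property. Let $p$ be an odd prime and $e$ a positive integer with $g\geq g_0(m)$. Then all weights of $\C_{(1,e)}$ are divisible by $p^{\lfloor m/2\rfloor}$ if and only if $e\equiv e_0\pmod{(p^m-1)/h}$ for some exponent $e_0$ of quadratic type.
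\end{thm}

\pf Suppose first that $e\equiv e_0\pmod{n/h}$. Then $\varepsilon(x)=x^{e-e_0}$ is an $h$-th root of unity in $\F_p$, and $\varepsilon(cx)=c^{e-1}\varepsilon(x)$ for $c\in\F_p^*$. So $\varepsilon$ takes each of its $h$ values equally often on every set $x\F_p^*$. The weight of the word $(a,b)$ of $\C_{(1,e)}$ is therefore the average of the weights of the $h$ words $(a,\varepsilon b)$ of $\C_{(1,e_0)}$, where $\varepsilon^h=1$. It is divisible by $p^{\lfloor m/2\rfloor}$ by (\ref{EqWt}) and Lemma \ref{LemQuad}.

For the converse, fix $m$ and suppose that there is a sequence of counterexamples $(p,e)$ with $g\to\infty$. We pass to subsequences freely.

\emph{Step 1: a limiting group.} Consider the finite groups $\{(\theta(j),\theta(ej)):h\mid j\}$ in $(\R/\Z)^{2m}$. Identify $\Z^m$ with the integer polynomials of degree less than $m$. The annihilator of such a group consists of the pairs $(\mu,\lambda)$ with
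\begin{equation}\label{EqAnn}
\mu(p)+e\lambda(p)\equiv0\pmod{n/h}.
\end{equation}
By a diagonal argument, each pair satisfies (\ref{EqAnn}) either for all late terms of the sequence or for none. Let $\Lambda$ be the group of pairs of the first kind, and let $\mathcal G$ be its annihilator. Comparing Fourier coefficients shows that the uniform measures on the finite groups converge to the Haar measure of $\mathcal G$. Since $\Lambda$ is finitely generated, the finite groups also lie in $\mathcal G$ eventually. Lemma \ref{LemDigit} now gives
\begin{equation}\label{EqLimit}
f(x,y)<m/2\quad\text{for all generic }(x,y)\in\mathcal G .
\end{equation}
The group $\mathcal G$ is invariant under $Z$. It contains $(t\one,t\one)$ for all $t$, as one sees by letting $j$ run over the multiples of $n/g$. By (\ref{EqObs}) and (\ref{EqLimit}),
\begin{equation}\label{EqZero}
\text{if $(0,y)$ or $(y,0)$ lies in $\mathcal G$, then $y$ has a zero coordinate.}
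\end{equation}

\emph{Step 2: an admissible matrix.} Let $(\mu,\lambda)$ and $(\mu',\lambda')$ lie in $\Lambda$, and reduce $\mu\lambda'-\mu'\lambda$ modulo $X^m-1$. The value of this fixed polynomial at $p$ is divisible by $n/h=g(1+p+\dots+p^{m-1})$. Since $g\to\infty$, the polynomial is zero. Evaluating at the $m$-th roots of unity shows that $\Lambda$ has rank at most $m$.

The real subspace $E\subseteq\R^{2m}$ annihilated by $\Lambda$ therefore has dimension at least $m$. It maps into $\mathcal G$ and contains $(\one,\one)$. A nonzero $Z$-invariant subspace of $\R^m$ contains a vector with no integer coordinate. So, by (\ref{EqZero}), $E$ meets both $\R^m\times0$ and $0\times\R^m$ trivially. Hence $E$ is the graph of an invertible rational circulant $M$, which is admissible by (\ref{EqLimit}). Theorem \ref{ThmMatrix} gives $(1+Z^l)M=Z^\tau(1+Z^k)$, with $m/s$ odd for $s=\gcd(m,k,l)$.

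\emph{Step 3: back to the exponent.} Let $e_0$ be the exponent of quadratic type defined by $k,l,\tau$, and put $\delta=h(e-e_0)\in\Z_n$. A fixed nonzero multiple of the relation just found lies in $\Lambda$. As $\gcd(p^l+1,n)=2$, the additive order of $\delta$ is bounded. We must show that $\delta=0$.

Put $u=\sum_{t=0}^{m/s-1}(-p^l)^t$. Then $(p^l+1)u\equiv2\pmod n$, and so
$$
2he\equiv hup^\tau(p^k+1)+2\delta\pmod n .
$$
The coordinates of $\theta(hp^i)$ lie in $[0,1/g]$, so they tend to $0$. Hence a limit point $y$ of $\theta(he)$ satisfies $(0,y)\in\mathcal G$, and $2y$ is a limit point of $\theta(2\delta)$. All coordinates of $\theta(2\delta)$ have the same order as $2\delta$, and this order is bounded. Therefore (\ref{EqZero}) forces $2\delta=0$.

Suppose that $\delta=n/2$, and take $j=hn/(p^s-1)$. The coordinates of $\theta(j)$ again lie in $[0,1/g]$. By (\ref{EqQuad}), $ej\equiv p^\tau j+n/2\pmod n$. So $(0,\frac12\one)\in\mathcal G$, contrary to (\ref{EqZero}). Thus $\delta=0$, and the late terms of the sequence are not counterexamples. \epf

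\begin{Rem}
{\rm The power of $p$ in Theorem \ref{ThmMain} cannot be lowered for even $m$. Every Niho exponent $e\equiv1\pmod{p^{m/2}-1}$ gives weights divisible by $p^{m/2-1}$. There are $p^{m/2}+1$ such exponents, but at most $m^3$ exponents of quadratic type.}
\end{Rem}

\section{Weight distribution of three-weight codes}\label{Sec5}

We need the following theorem of Katz.

\begin{lem}\cite{Katz12,Katz15}\label{LemKatz}
Let $e$ be coprime to $n$ and three-valued. Then $e\equiv1\pmod{p-1}$, and the values of $T(a,1)$ for $a\neq0$ are integers $0,A_1,A_2$. The $p$-adic valuations of $A_1$ and $A_2$ are either both greater than $m/2$ or both equal to $m/2$.
\end{lem}

The second alternative cannot occur for odd $m$.

\begin{thm}\label{ThmThree}
Let $m\geq3$ be odd and $p>g_0(m)$. If $e$ is coprime to $n$ and three-valued, then $e$ is of quadratic type. The solutions of $x^e+(1-x)^e=1$ in $\F_q$ form a subfield $\F_{p^d}$, and the three values of $T(a,1)$ are $0$ and $\pm p^{(m+d)/2}$. The code $\C_{(1,e)}$ has the weight distribution in Table \ref{Tab1}. The same holds for even $m$ if the nonzero values do not have valuation exactly $m/2$.
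\end{thm}

\begin{table}[h]
\begin{center}
\caption{\small{The weight distribution of $\C_{(1,e)}$ for three-valued $e$}}\label{Tab1}
\begin{tabular}{|c|c|}
\hline Hamming weight & Multiplicity\\ \hline
$0$ & $1$\\ \hline
$(p-1)\big(p^{m-1}-p^{\frac{m+d}2-1}\big)$ & $\frac12(p^m-1)\big(p^{m-d}+p^{\frac{m-d}2}\big)$\\ \hline
$(p-1)\big(p^{m-1}+p^{\frac{m+d}2-1}\big)$ & $\frac12(p^m-1)\big(p^{m-d}-p^{\frac{m-d}2}\big)$\\ \hline
$(p-1)p^{m-1}$ & $(p^m-1)(p^m-p^{m-d}+1)$\\ \hline
\end{tabular}
\end{center}
\end{table}

\pf By Lemma \ref{LemKatz} and (\ref{EqWt}), we have $h=1$, and the weights are divisible by $p^{\lfloor m/2\rfloor}$. So $e$ is of quadratic type by Theorem \ref{ThmMain}. We may assume that $\tau=0$. Put $r=p^s$, and let $S$ be the set of solutions of $x^e+(1-x)^e=1$.

We first determine $S$. Let $K_\pm$ be the subfield of degree $\gcd(m,k\pm l)$. On $K_\pm$, the congruences (\ref{EqQuad}) make $e$ a power of $p$. Hence $K_\pm\subseteq S$, and both subfields are proper. Since $m/s$ is odd, they have at most $q^{1/3}$ elements and $K_+\cap K_-=\F_r$.

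Conversely, let $x\in S\setminus\{0,1\}$. Write $x=c_1t_1^{p^l+1}$ and $1-x=c_2t_2^{p^l+1}$ with $c_1,c_2\in\F_r^*$. Put $t=(t_1,t_2,1)$, and let $t^{(i)}$ be its coordinatewise $p^i$-th power. For the diagonal bilinear form with coefficients $(c_1,c_2,-1)$, the vector $t$ is orthogonal to $t^{(k)}$ and $t^{(l)}$. Applying Frobenius shows that $t^{(k+l)}$ is orthogonal to both as well. So either $t^{(k)}=t^{(l)}$, or these two vectors are independent and $t^{(k+l)}=t$. Thus $S=K_+\cup K_-$.

The sums $\sum_aT(a,1)^i$ for $i=1,2,3$ equal $q$, $q^2$ and $q^2|S|$. Since $|T(a,1)|<q$, the first two show that we may label the values so that $A_1>0>A_2$. Summing $T(T-A_1)(T-A_2)=0$ over $a$ gives
$$
|S|=A_1+A_2-A_1A_2/q .
$$
By Lemma \ref{LemQuad}, $A_1$ and $-A_2$ are powers of $r$ between $\sqrt{rq}$ and $q/r$. If $A_1>-A_2$, then $|S|>(r-1)\sqrt{rq}>2q^{1/3}$. If $A_1<-A_2$, then $|S|\leq A_1-rA_1(1-1/r)<0$. Both are impossible, so $A_1=-A_2$.

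It follows that $|K_+|+|K_-|-r=A_1^2/q$ is a power of $p$. One of $K_\pm$ must then be $\F_r$. Hence $S$ is a subfield $\F_{p^d}$ and $A_1=p^{(m+d)/2}$. The first two moments give the multiplicities, and (\ref{EqWt}) gives the weights. \epf

For $d=1$, Table \ref{Tab1} is the distribution found in \cite[Table III]{LLHD}.

\section{Summary and concluding remarks}\label{Sec6}

The main contribution of this paper is Theorem \ref{ThmMain}. In each degree $m$, and whenever $\gcd(e-1,p-1)$ is large, it shows that quadratic forms are the only source of codes $\C_{(1,e)}$ with weights divisible by $p^{\lfloor m/2\rfloor}$. The second contribution is Theorem \ref{ThmThree}. In each odd degree and for all but finitely many $p$, it confines the three-valued exponents to an explicit family and determines their weight distributions.

These results do not settle the classification problem completely. The bound $g_0(m)$ depends on $m$, and our proof gives no explicit value for it. We have not decided which pairs $(k,l)$ in (\ref{EqQuad}) actually give three values. For even $m$, the second alternative in Lemma \ref{LemKatz} is not treated.

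\section{The Appendix}

\subsection*{Proof of Proposition \ref{PropRel}:}

Regard $x_k$ and $y_i=(Mx)_i$ as linear forms on $\R^m$. We call the $y_i$ \emph{rows}. Since $f(x,Mx)$ is an integer, admissibility says that
\begin{equation}\label{EqStart}
\sum_iB(y_i)\leq\sum_k\{x_k\}-\kappa,
\end{equation}
where $\kappa=\frac12$ for odd $m$ and $\kappa=1$ for even $m$. By cyclic symmetry, it suffices to find a form $y_i$, $y_i+y_{i'}$ or $2y_i+y_{i'}$ whose coefficients are all nonnegative. The method is to eliminate variables while keeping an inequality of the same shape.

\subsubsection*{A. Tame sets}
For $V\subsetneq\Z_m$, let $U=U(V)$ be the set of $i$ such that $y_i$ involves only the variables $x_k$ with $k\in V$. Call $V$ \emph{tame} if
$$
\sum_{i\in U}B(y_i)\leq\sum_{k\in V}\{x_k\}+\tfrac12-\kappa .
$$
Averaging (\ref{EqStart}) over $x_0$ shows that $\Z_m\setminus\{0\}$ is tame.

Let $V$ be tame with $U\neq\emptyset$, and write $\sum_{i\in U}y_i=\sum_{k\in V}\sigma_kx_k$. Then $\sum\sigma_k=|U|$. If $\Sigma$ is the support of $M$, then $U+\Sigma\subseteq V$. The equality $|U|=|V|$ would make $U$ invariant under $\Sigma-\Sigma$, contrary to connectedness. So $|U|<|V|$, and some $\sigma_k$ differs from $1$.

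For any such $k$, write $\{x_k\}=\frac12-B(-x_k)$ and apply Lemma \ref{LemSaw}(ii) to the terms containing $x_k$. This shows that $V\setminus\{k\}$ is tame. Repeat until $U$ is empty, and let the remaining variables tend to $0^+$. This gives $\kappa=\frac12$, so $m$ is odd.

\subsubsection*{B. Systems}
A \emph{system} consists of a set $V\subsetneq\Z_m$, a linear form $\xi$ independent of the $x_k$ with $k\in V$, and a nonempty finite family $\mathcal W$ of \emph{members}
$$
w=a_w\xi+\sum_{k\in V}b_{wk}x_k+c_w,\qquad a_w\neq0,\quad c_w\in\{0,\tfrac12\},
$$
such that
\begin{equation}\label{EqSys}
\sum_{w\in\mathcal W}B(w)+R\leq\sum_{k\in V}\{x_k\}.
\end{equation}
Here $R$ is a finite sum of terms $B(\psi+\frac12)$, each $\psi$ being a linear form in the $x_k$ with $k\in V$. Some members will be rows or the form $-x_j$ chosen below. These are called \emph{genuine}, and the others \emph{auxiliary}.

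A subfamily is \emph{null} if $\sum B(a_w\xi+c_w)$ vanishes identically. For a null family, $\sum a_w=0$ and $\sum(c_w+\frac12)\in\Z$. The whole family $\mathcal W$ is null: letting the $x_k$ tend to $0^+$ in (\ref{EqSys}) gives a nonpositive function of mean zero.

For $k\in V$, the \emph{$k$-ratio} of $w$ is $b_{wk}/a_w$. The members with a given $k$-ratio form a \emph{$k$-class}.

\begin{lem}\label{LemTwo}
Let $k\in V$, and put $\gamma=1-\sum_\psi\psi_k$, where $\psi_k$ is the coefficient of $x_k$ in $\psi$. Either all $k$-classes are null, or exactly two are not. In the second case, the sums $\sum a_w$ over these two classes are opposite and nonzero, and $\sum_{w\in\mathcal W}b_{wk}=\gamma>0$.
\end{lem}

\pf Put $t=x_k$ and let the other variables indexed by $V$ tend to $0^+$. Then (\ref{EqSys}) becomes
$$
F(\xi,t):=G_\infty(t)+\sum_\rho G_\rho(\xi+\rho t)\leq\tfrac12 ,
$$
where $G_\rho(u)=\sum B(a_wu+c_w)$, summed over the class of ratio $\rho$, and $G_\infty(t)=\sum_\psi B(\psi_kt+\frac12)-B(t)$. As $F$ is odd, $|F|\leq\frac12$. The summands have mean zero and depend on pairwise independent linear forms. They are therefore orthogonal, and their mean squares add up to at most $\frac14$. Averaging $F$ along the lines $\xi+\rho t=\text{constant}$ also gives $|G_\rho|\leq\frac12$.

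We have $G_\infty(t)\equiv\frac12-\gamma t\pmod1$, so its mean square is at least $\frac1{12}$. Consider a class with $\sum a_w=0$. Then $G_\rho$ takes values in $\Z$ or in $\frac12+\Z$. In the first case it vanishes. In the second its mean square is at least $\frac14$, which is impossible. So every non-null class has $\sum a_w\neq0$, and it contributes at least $\frac1{12}$ by Lemma \ref{LemSaw}(iii). There are thus at most two such classes. Since $\sum_{\mathcal W}a_w=0$, there are none or two.

If there are two, equality holds throughout. Then $F=\pm\frac12$ is constant modulo $1$, so $\sum b_{wk}=\gamma$. Moreover, $\gamma\neq0$ and $G_\infty(t)=-B(\gamma t)$. As $G_\infty(0^+)=\frac12$, we get $\gamma>0$. \epf

\begin{lem}\label{LemDescent}
Let $\mathcal W'$ be a $k$-class, of ratio $\rho$, and put $\xi'=\xi+\rho x_k$. If $\mathcal W'$ is null, it is the family of a system on $V\setminus\{k\}$ with form $\xi'$. If it is not null, the same holds after adding one auxiliary member.
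\end{lem}

\pf Fix $\xi'$ and the other variables, and let $x_k$ vary. The members of $\mathcal W'$ stay constant. Let $G(x_k)$ be the sum of $B(-x_k)$, the terms $B(w)$ with $w\notin\mathcal W'$, and the terms of $R$ that contain $x_k$. Let $R'$ be the rest of $R$. Then
$$
\sum_{\mathcal W'}B(w)+R'+\sup G\leq\tfrac12+\sum_{V\setminus\{k\}}\{x_i\}.
$$
The coefficients of $x_k$ in the terms of $G$ add up to $\sum b_{wk}-\gamma$. If this is nonzero, then all classes are null by Lemma \ref{LemTwo}, and $\sup G\geq\frac12$ finishes the proof.

Otherwise Lemma \ref{LemSaw}(ii) gives $\sup G\geq\frac12+B(z+c)$. Here $z$ is the sum of the linear parts of the terms of $G$, and $c\in\{0,\frac12\}$. The form $z$ does not contain $x_k$, and its $\xi'$-coefficient is $-\sum_{\mathcal W'}a_w$. If $\mathcal W'$ is not null, this coefficient is nonzero, and $z+c$ is the new member.

If $\mathcal W'$ is null, then so is its complement, and $z$ does not contain $\xi'$. The complement and the terms of $R$ contribute integers to the sum $\sum(c_i+\frac12)$ of Lemma \ref{LemSaw}(ii), while $B(-x_k)$ contributes $\frac12$. So $c=\frac12$, and we add $B(z+\frac12)$ to $R'$. \epf

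We call the passage to this new system a \emph{descent}, and a \emph{null descent} if $\mathcal W'$ is null. A descent does not change the coefficients $a_w$ of the surviving members, nor their ratios for the remaining indices.

\subsubsection*{C. The initial system}
If $M$ has no zero entry, take any $j$. By (\ref{EqStart}), the rows together with $-x_j$ form a system with $\xi=x_j$, $V=\Z_m\setminus\{j\}$ and $R=0$.

Otherwise, choose a minimal tame set $V_0$ with $U=U(V_0)\neq\emptyset$. By part A, if $\sigma_k\neq1$, then $x_k$ occurs in every $y_i$ with $i\in U$. Choose $j\in V_0$ with $|1-\sigma_j|$ maximal, and put
$$
z=\sum_{k\in V_0}(1-\sigma_k)x_k+\{|U|/2\}.
$$
The quantity $\sum_{V_0}\{x_k\}-\sum_UB(y_i)$ is nonnegative and congruent to $z$ modulo $1$. It is therefore at least $\frac12+B(z)$. Hence the rows $y_i$ with $i\in U$, the form $-x_j$ and the auxiliary member $z$ form a system, with $\xi=x_j$, $V=V_0\setminus\{j\}$ and $R=0$. The member $-x_j$ always has ratio $0$. The $k$-ratio of $z$ is
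$$
\rho_k=(1-\sigma_k)/(1-\sigma_j),\qquad|\rho_k|\leq1 .
$$

\subsubsection*{D. Reduction to two ratios}
We now choose a system $\mathcal W_0$, according to two cases.

\emph{Case I: some system without auxiliary members is reached from the initial one by zero or more null descents.} Let $\mathcal W_0$ be such a system with $|V|$ least. It has no null class. By Lemma \ref{LemTwo}, its members have exactly two $k$-ratios for each $k\in V$.

\emph{Case II: no such system is reached.} Then, in every system reached by null descents, every null class contains $z$. Let $\mathcal W_0$ be a system of this kind that contains $z$, $-x_j$ and at least one row, with $|V|$ least.

If $\sigma_k=1$, then $z$ and $-x_j$ both have ratio $0$. By minimality, their class is not null if it contains a row. So the rows of $\mathcal W_0$ lie in the non-null classes, and there are at most two of these.

If $\sigma_k\neq1$, apply Lemma \ref{LemTwo} to the initial system, where $\gamma=1$. There $\{-x_j\}$ is a whole class, and it is not null. The other non-null class has $\sum a_w=1$, and its ratio is $1$ because $\sum b_{wk}=1$. Any further class contains $z$. Hence
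\begin{equation}\label{EqRatio}
\text{if $\sigma_k\neq1$, every row has $k$-ratio $1$ or $\rho_k$.}
\end{equation}

In both cases, the rows of $\mathcal W_0$ have at most two $k$-ratios for each $k$.

\subsubsection*{E. The nonnegative relation}
Consider the systems reached from $\mathcal W_0$ by descents in which every system along the way has at least two genuine members and at most one auxiliary member. Let $\mathcal W$ be one with $|V|$ least. By Lemma \ref{LemDescent},
\begin{equation}\label{EqMin}
\text{a class with two or more genuine members is non-null and contains an auxiliary member.}
\end{equation}
We will find genuine members $w,w'$ such that $w+w'$ or $w+2w'$ is a nonnegative combination of the variables $x_k$. This suffices. At least one of the two is a row, and if the other is $-x_j$, it can be moved to the other side.

Suppose first that $\mathcal W$ has no auxiliary member. If $V=\emptyset$, then all members are proportional, so $\mathcal W$ consists of $-x_j$ and one row. If $V\neq\emptyset$, then all classes are singletons, so there are two members by Lemma \ref{LemTwo}. Either way $\mathcal W=\{w,w'\}$ with $a_w=-a_{w'}$. By Lemma \ref{LemTwo}, the coefficients $b_{wk}+b_{w'k}$ of $w+w'$ are positive.

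Suppose now that $\mathcal W$ has an auxiliary member $z'$. Write its linear part as $a\tilde\xi$, where $a=a_{z'}$, and write
$$
w=a_w\tilde\xi+\sum_{k\in V}\tilde b_{wk}x_k+c_w .
$$
Then $\sum_w\tilde b_{wk}=\sum_wb_{wk}$, and $\tilde b_{wk}\neq0$ exactly when $w$ is outside the $k$-class of $z'$. By (\ref{EqMin}), each such $w$ forms a singleton class. So Lemma \ref{LemTwo} leaves three possibilities for each $k$:
\begin{itemize}
\item all $\tilde b_{wk}$ vanish;
\item exactly one is nonzero, and it is positive;
\item exactly two are nonzero, say for $w$ and $w'$, and then $a_w=-a_{w'}$ and $\tilde b_{wk}+\tilde b_{w'k}>0$.
\end{itemize}
In the last case we call $k$ \emph{double}, with pair $\{w,w'\}$.

Assume that no index is double. Then all $\tilde b_{wk}$ are nonnegative. Since $\mathcal W$ is null, Lemma \ref{LemSaw}(i) shows that the numbers $a_w$ of the genuine members consist of opposite pairs, together with either $-a$ or the two numbers $-2a$ and $a$. As there are at least two genuine members, we can choose $w,w'$ with $a_w=-a_{w'}$ or $a_w=-2a_{w'}$. Then $w+w'$ or $w+2w'$ is as required.

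Assume that there is a double index. If all double indices have the same pair $\{w,w'\}$, then $w+w'$ is as required. It remains to treat the case of two different pairs.

For a double index, the class of $z'$ is null. It therefore contains a genuine member, and exactly one by (\ref{EqMin}). So $\mathcal W$ has three genuine members, and they have three different ratios. By part D, we are in Case II and these members are $-x_j$ and two rows $y,y'$. In Case II, a class containing $-x_j$ and a row has ratio $0$ and contains $z$. All descents leading to $\mathcal W$ were thus null descents to classes of ratio $0$. Hence $z'=z$ and $\xi=x_j$.

The existence of two different pairs shows that $a_y,a_{y'}\in\{\pm1\}$, and that they are not both $-1$. So the coefficient of $x_j$ in $y+y'$ is $0$ or $2$. We check the coefficient of each $x_k$ with $k\in V$.
\begin{itemize}
\item Let $\sigma_k=1$. Then $\tilde b_{wk}=b_{wk}$ for all $w$, and this vanishes for $-x_j$ and $z$. The coefficient is $\sum_w\tilde b_{wk}\geq0$.
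\item Let $\sigma_k\neq1$, and let $y,y'$ have different ratios. By (\ref{EqRatio}), these are $1$ and $\rho_k$. The row of ratio $1$ forms a pair with $-x_j$, so it has $a_w=1$. The coefficient is $1\pm\rho_k\geq0$.
\item Let $\sigma_k\neq1$, and let $y,y'$ have the same ratio. By (\ref{EqMin}), it is $\rho_k$. Then $-x_j$ is the only member with $\tilde b_{wk}\neq0$, and its value $\rho_k$ is positive. The coefficient is $(a_y+a_{y'})\rho_k\geq0$.
\end{itemize}
Thus $y+y'$ has nonnegative coefficients.

\subsubsection*{F. The case $m=3$}
Suppose that $M$ has no zero entry. The initial system is null, so Lemma \ref{LemSaw}(i) shows that the entries of $M$ are $1,c,-c$ with $c\neq0$. The two nontrivial eigenvalues of $M$ then have absolute value $\sqrt{1+3c^2}>1$. This cannot hold for both $M$ and $M^{-1}$.

We may therefore assume that $M$ has exactly two nonzero entries, whose sum is $1$. Then $U$ consists of one row. The construction in part C gives a system for either of its two variables $x_j$, since it only needs $\sigma_j\neq1$. If $\alpha$ is the corresponding entry, nullity reads
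$$
B(\alpha\xi)-B(\xi)+B\big((1-\alpha)\xi+\tfrac12\big)=0 .
$$
By Lemma \ref{LemSaw}(i), $\alpha\in\{\frac12,2\}$. Both entries are therefore $\frac12$, and the proposition follows. \hfill$\blacksquare$

\end{document}
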